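\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\hu}{\hat u}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}

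\begin{document}

\title[Global regularity for two-phase Hele-Shaw flow]{Global regularity for two-phase Hele-Shaw flow of graphs with arbitrary slope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hele-Shaw flow, two-phase free boundaries, viscosity solutions, improvement of flatness, integro-differential equations}
\subjclass[2020]{35R35, 35B65, 35R09, 76D27}

\begin{abstract}
We study one- and two-phase flows of Hele-Shaw type with a nonlinear velocity law $G$, when the free boundary is a Lipschitz graph. Abedin and Schwab proved that the graph is $C^{1,\gamma}$ if it is assumed to remain in a bounded subset of $C^{1,\mathrm{Dini}}$ at all times. We remove this assumption. If $G(0,0)=0$, a uniformly $C^1$ initial graph of any slope becomes $C^{1,\gamma}$ immediately and remains so. In particular, the two-phase Hele-Shaw problem has global classical solutions for large data in every dimension. For Lipschitz initial data no new singularities form, and a singular point of the interface cannot have moved since the initial time. For general $G$, the Dini assumption can be replaced by nondegeneracy of the sum of the two phases.
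\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper makes two contributions to the regularity theory of Hele-Shaw type flows. One is a local criterion: a Lipschitz free boundary is $C^{1,\gamma}$ in any small ball in which it has been evolving for long enough, when time is measured by a clock adapted to that ball. The other is the use of this criterion to obtain regularity for all positive times from assumptions on the initial data. Neither result restricts the size of the Lipschitz constant.

We work in the setting of Abedin and Schwab \cite{AS}, in any dimension $n\geq1$. A function $f:\R^n\to(0,L)$ divides the strip $\R^n\times(0,L)$ into the phases
\[
D_f^+=\{0<x_{n+1}<f(x)\},\qquad D_f^-=\{f(x)<x_{n+1}<L\}.
\]
Let $A_2$ be a constant symmetric matrix with $\lambda\,\Id\le A_2\le\Lambda\,\Id$, and let $U_f$ be the bounded solution of
\begin{equation}\label{eq:bulk}
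\begin{cases}
\Delta U_f=0&\text{in }D_f^+,\\
\tr(A_2D^2U_f)=0&\text{in }D_f^-,\\
U_f=0&\text{on the graph of }f,\\
U_f=1&\text{on }\{x_{n+1}=0\},\\
U_f=-1&\text{on }\{x_{n+1}=L\}.
\end{cases}
\end{equation}
We write $u^\pm\geq0$ for the positive and negative parts of $U_f$, and $I^\pm(f,x)$ for the inward normal derivative of $u^\pm$ at $(x,f(x))$. The graph moves with normal velocity $G(I^+,I^-)$, that is,
\begin{equation}\label{eq:main}
\partial_tf=H(f):=G\big(I^+(f),I^-(f)\big)\sqrt{1+|\nabla f|^2}\quad\text{in }\R^n\times(0,T),\qquad f(\cdot,0)=f_0 .
\end{equation}
The function $G:[0,\infty)^2\to\R$ is Lipschitz and satisfies
\begin{equation}\label{eq:G}
\lambda\le\partial_aG(a,b)\le\Lambda,\qquad\sigma\lambda\le-\partial_bG(a,b)\le\sigma\Lambda,\qquad\sigma\in\{0,1\}.
\end{equation}
The two-phase problem is $\sigma=1$, with model $G=a-b$. The one-phase problem is $\sigma=0$, with model $G=a$. In that case the upper phase has no effect, and $L$ is just an upper bound for $f$.

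Let
\[
\K(\delta,L,m)=\{f:\R^n\to\R\ :\ \delta\le f\le L-\delta,\ \operatorname{Lip}f\le m\}.
\]
By a \emph{Lipschitz solution} we mean a continuous viscosity solution of \eqref{eq:main} on $\R^n\times[0,T]$ with $f(\cdot,t)\in\K(\delta,L,m)$ for all $t$. This is the class in which Chang-Lara, Guillen and Schwab \cite{CGS} solve the problem for Lipschitz initial data. The regularity theorem of Abedin and Schwab \cite[Theorem 1.2]{AS} states that such a solution is $C^{1,\gamma}$ for positive times, \emph{provided that $\nabla f(\cdot,t)$ has a fixed Dini modulus of continuity for every $t\in[0,T]$}. It does not exclude that a smooth graph develops a singularity.

To state our results, define for $0<r\le\delta/4$
\begin{equation}\label{eq:clock}
\begin{aligned}
\mu(x,t,r)&=\frac{u^+(x,f(x,t)-r,t)+\sigma\,u^-(x,f(x,t)+r,t)}{r},\\
\Theta(x,r;t_1,t_2)&=\frac1r\int_{t_1}^{t_2}\mu(x,t,r)\,dt .
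\end{aligned}
\end{equation}
Thus $\mu$ is the size of the pressure gradient at scale $r$, and $\Theta$ is the elapsed time in the natural unit of that scale. Our standing hypothesis is
\begin{equation}\label{eq:hyp}
|G(0,0)|\le\Lambda\,\mu(x,t,r)\qquad\text{for all }x\in\R^n,\ t\in[0,T],\ 0<r\le\delta/4 .
\end{equation}
It holds trivially if $G(0,0)=0$, as in both model cases. We call a constant \emph{universal} if it depends only on $n,\lambda,\Lambda,m$. The first theorem is the local criterion.

\begin{theorem}\label{thm:criterion}
There are universal constants $\gamma\in(0,1)$, $c_0\in(0,\frac14)$ and $\Theta_0\geq1$ with the following property. Let $f$ be a Lipschitz solution satisfying \eqref{eq:hyp}. If $r\le c_0\delta$ and $\Theta(x_0,r;0,t_0)\geq\Theta_0$, then $f$ is $C^1$ and solves \eqref{eq:main} pointwise in $B_{r/2}(x_0)\times[t_0,T]$, and
\[
[\nabla f(\cdot,t)]_{C^\gamma(B_{r/2}(x_0))}\le r^{-\gamma}\qquad\text{for all }t\in[t_0,T].
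\]
\end{theorem}

The second theorem is the main result.

\begin{theorem}\label{thm:global}
There is a universal $\ep_*>0$ with the following property. Let $f$ be a Lipschitz solution, and assume one of the following.
\begin{enumerate}[(a)]
\item $G(0,0)=0$, and there is $R_0>0$ such that
\[
\inf_{p\in\R^n}\sup_{|y|\le R}|f_0(x+y)-f_0(x)-p\cdot y|\le\ep_*R\qquad\text{for all }x\in\R^n,\ R\le R_0 .
\]
This holds whenever $\nabla f_0$ is uniformly continuous.
\item $G(0,0)=0$ and $m<1/\sqrt n$.
\item $G(0,0)$ is arbitrary, and $\mu\geq\mu_0>0$ for all $x,t,r$. In this case $\Lambda$ is enlarged so that \eqref{eq:hyp} holds.
\end{enumerate}
Then $f$ is a classical solution for $t>0$, and for all $t,\tau\in(0,T)$,
\begin{equation}\label{eq:globalest}
[\nabla f(\cdot,t)]_{C^\gamma(\R^n)}\le C\big(1+t^{-N_0\gamma}\big),\qquad\|f\|_{C^{1,\gamma/4}(\R^n\times[\tau,T])}\le C_\tau .
\end{equation}
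Here $N_0=2$ in case (a), $N_0=N_0(n,m)$ in case (b), and $N_0=1$ in case (c). The constant $C$ depends only on $n,\lambda,\Lambda,m,\delta,L$, on $R_0$ in case (a), and on $\mu_0$ in case (c). The constant $C_\tau$ depends in addition on $\tau$. Neither depends on $T$.
\end{theorem}

\begin{corollary}\label{cor:gwp}
Let $A_2=\Id$ and $G(0,0)=0$. Let $f_0\in\K(\delta,L,m)$ have a uniformly continuous gradient, with $m$ arbitrary. Then the unique viscosity solution of \eqref{eq:main} is a classical solution on $\R^n\times(0,\infty)$, and it belongs to $C^{1,\gamma/4}(\R^n\times[\tau,T])$ for all $0<\tau<T<\infty$. In the two-phase case one may take $T=\infty$.
\end{corollary}

A general Lipschitz graph need not become regular at once (Section \ref{sec:examples}). The last theorem shows that the only obstruction is an initial singularity that has not yet moved.

\begin{theorem}\label{thm:singular}
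Let $G(0,0)=0$ and let $f$ be any Lipschitz solution. For $t>0$, let $\Sigma_t$ be the set of points that have no neighborhood on which $f(\cdot,t)$ is $C^{1,\gamma}$. If $x\in\Sigma_t$, then for every $t'\in[0,t)$,
\[
f(x,t')=f(x,t),\qquad\text{and}\qquad f(\cdot,t')\text{ is not differentiable at }x .
\]
In particular the closed sets $\Sigma_t$ have measure zero and decrease with $t$. They are empty for $t\geq T_*(n,\lambda,\Lambda,m,\delta,L)$.
\end{theorem}

\begin{remark}
Case (c) of Theorem \ref{thm:global} recovers the $C^{1,\gamma}$ regularity in \cite[Theorem 1.2]{AS} for every $G$ considered there, because a uniform Dini modulus gives $\mu\geq\mu_0$ by the Hopf lemma \cite[Section 4.1]{AS}. In cases (a) and (b), neither a modulus for $\nabla f$ nor any nondegeneracy is assumed at positive times, and $\gamma$ does not depend on the modulus of $\nabla f_0$. The condition $G(0,0)=0$ cannot be dropped from (a), at least when $\sigma=0$; see Section \ref{sec:examples}. The restriction $A_2=\Id$ in Corollary \ref{cor:gwp} comes only from the existence theory in \cite{CGS}.
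\end{remark}

The proof has two parts. First we show that flat solutions are regular, and that flatness persists forward in time. Then we consider the balls in which the flatness is exactly at the threshold for regularity, and among them we pick one where $|\nabla f|$ at the center is almost as large as possible. After a blow-up this slope bounds the gradient everywhere, and it is attained at a regular point. A strong maximum principle forces the blow-up to be a plane, which contradicts the choice of the ball.

\section{Background and Related Results}\label{sec:history}

\subsection{One-phase problems}
Kim \cite{Kim03} introduced viscosity solutions for $G=a$, and in \cite{Kim06} proved that Lipschitz, nondegenerate free boundaries are $C^1$. Choi, Jerison and Kim \cite{CJK1,CJK2} proved immediate smoothing for initial surfaces with a small Lipschitz constant. Acute corners, on the other hand, can persist \cite{KLV}. Chang-Lara and Guillen \cite{CG} obtained $C^{1,\gamma}$ estimates for flat solutions. For flows with a source and a drift, see Kim and Zhang \cite{KZ} and the recent work of Zhang \cite{Zh}, where $C^1$ regularity is proved under nondegeneracy and a smallness condition on the Lipschitz constant.

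For graphs with large slope, Dong, Gancedo and Nguyen \cite{DGN} constructed global Lipschitz solutions of the one-phase Muskat problem. Alazard and Koch \cite{AK} proved global smoothness for data in $H^s$ with $s>1+\frac n2$, as well as eventual regularity and results on waiting times. So for the linear law $G=a$, in infinite depth, conclusions of the type in Theorems \ref{thm:global} and \ref{thm:singular} are known, with more smoothness than we obtain. The proofs in \cite{AK} use the Baiocchi transform to pass to an obstacle problem. That reduction needs a linear law and a front that moves in one direction, and it is not available for \eqref{eq:main} in general.

\subsection{Two-phase problems}
For \eqref{eq:main}, well-posedness in the viscosity sense is due to \cite{CGS} and conditional regularity to \cite{AS}. The nearest other results concern the two-phase Stefan problem. Athanasopoulos, Caffarelli and Salsa \cite{ACS1,ACS2} proved regularity of free boundaries that are either flat, or Lipschitz in space-time and nondegenerate. Choi and Kim \cite{CK} proved regularization for a short time when the initial Lipschitz constant is small. Ferrari, Giovagnoli and Jesus \cite{FGJ} recently studied the transmission problem that arises by linearizing at a flat nondegenerate solution. We know of no earlier global regularity theorem for large data for \eqref{eq:main} with two phases, even for $G=a-b$, or with one phase and a general nonlinear law.

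\subsection{Sources of the techniques}
The time scale $r^2/u$ behind \eqref{eq:clock} appears in \cite{CJK1,CK}. Section \ref{sec:flat} follows the linearization method of Savin \cite{Sa} and De Silva \cite{DS}. That method was adapted to one-phase evolutions in \cite{CG} and by De Silva, Forcillo and Savin \cite{DFS}. From these two works we take the planar profiles with time-dependent speed and the link with a fractional parabolic equation. Barriers whose height solves an ordinary differential equation are borrowed from Silvestre \cite{Si}. Applying the Harnack inequality to a directional derivative of the pressure, as in Section \ref{sec:smp}, goes back to Caffarelli \cite{Ca}, and blowing up at a threshold scale is a standard device. What we add is a flat theory that is uniform in the size and the ratio of the two phases, and the argument of Section \ref{sec:proof}, which passes from Lipschitz to flat without smallness or nondegeneracy.

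\section{Notation and Assumptions}

\begin{itemize}
\item We assume $0<\lambda\le1\le\Lambda$ and $m>0$. In Sections \ref{sec:frames}--\ref{sec:proof}, $f$ is a Lipschitz solution satisfying \eqref{eq:hyp}.
\item Unless stated otherwise, $C$ and $c$ are positive universal constants.
\item $X=(x,x_{n+1})\in\R^{n+1}$. The ball $B_r(x)$ lies in $\R^n$, and $B_r=B_r(0)$.
\item $\LL^+=\Delta$ and $\LL^-=\tr(A_2D^2)$. When we consider a sequence of problems, we pass to a subsequence along which $A_2$ converges.
\item $\hu^\pm(x,z,t)=u^\pm(x,f(x,t)\mp z,t)$, so that $z\geq0$ is the vertical distance to the graph. We identify $(x,z)$ with the point $(x,f(x)\mp z)$ of the relevant phase. The image of $B_R\times(0,R)$ is denoted by $\CC_R^\pm$.
\item $\langle q\rangle=\sqrt{1+|q|^2}$ and $\mathcal G(q,a,b)=\langle q\rangle G(\langle q\rangle a,\langle q\rangle b)$. For smooth $f$,
\[
H(f,x)=\mathcal G\big(\nabla f(x),\partial_z\hu^+(x,0),\partial_z\hu^-(x,0)\big).
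\]
\item $\ell_\pm=\max\{\pm\ell,0\}$, and $\delta_yw(x)=w(x+y)-w(x)-\mathbf 1_{B_1}(y)\,\nabla w(x)\cdot y$.
\item A function $P$ \emph{touches $f$ from above} at $(x_0,t_0)$ if $P,\partial_tP,\nabla P,D_x^2P$ are continuous, $P\geq f$ near $(x_0,t_0)$ for $t\le t_0$, and equality holds at $(x_0,t_0)$. Touching from below is defined in the same way.
\end{itemize}

\section{Background Results on Elliptic and Parabolic Equations}

\subsection{Boundary behavior of the pressure}

\begin{lemma}\label{lem:static}
Let $f\in\K(\delta,L,m)$ and $0<r,\rho\le\delta/2$.
\begin{enumerate}[(i)]
\item In the strip, $u^+$ is nonincreasing and $u^-$ is nondecreasing in every direction $(y,y_{n+1})$ with $y_{n+1}\geq m|y|$.
\item If $|x-y|\le Nr$ and $r/N\le\rho\le Nr$, then $C_N^{-1}\le\hu^\pm(y,\rho)/\hu^\pm(x,r)\le C_N$, where $C_N$ depends only on $N$ and universal constants.
\item $\hu^\pm(x,z)\le C(z/r)^c\,\hu^\pm(x,r)$ for $0\le z\le r$.
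\item $\hu^\pm(x,r)$ has a positive lower bound depending only on $r,\delta,L$ and universal constants.
\item If $f_k\to f$ locally uniformly within $\K(\delta,L,m)$, then $U_{f_k}\to U_f$ locally uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the maximum principle, and (ii) follows from a Harnack chain. Part (iii) is the boundary H\"older estimate in a Lipschitz domain, where (i) and (ii) bound the supremum. For (iv), start a Harnack chain from $u^+\geq1-x_{n+1}/\delta$, and argue likewise for $u^-$. Part (v) follows from (iii), interior estimates, and the uniqueness of bounded solutions of \eqref{eq:bulk}.
\end{proof}

We use three more classical facts. Their constants depend on the bounds for the graph and on the sizes of the cylinders relative to one another.
\begin{itemize}
\item \emph{Boundary Harnack principle} \cite[Chapter 11]{CS}. If two positive solutions of $\LL^\pm w=0$ in $\CC_R^\pm$ vanish on the Lipschitz graph, then the supremum and infimum of their quotient over $\CC^\pm_{R/2}$ are comparable.
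\item \emph{Schauder estimate} \cite[Theorem 8.16, Corollary 8.36]{GT}. Suppose the graph is $C^{1,\gamma}$, $A$ is uniformly elliptic and $C^\gamma$, and $\dv(A\nabla w)=\dv\mathbf g$ in $\CC_1^\pm$. Then the $C^{1,\gamma}$ norm of $w$ in a smaller cylinder is controlled by $\|w\|_{L^\infty}$, $\|\mathbf g\|_{C^\gamma}$, and the $C^{1,\gamma}$ norm of $w$ on the graph. If $w=0$ on all of $\partial\CC_1^\pm$, then $\|w\|_{L^\infty}\le C\|\mathbf g\|_{L^\infty}$.
\item \emph{Hopf lemma} (\cite{Wi}; see also \cite[Section 4.1]{AS}). If the graph is $C^{1,\gamma}$, a positive solution of $\LL^\pm w=0$ in $\CC_1^\pm$ that vanishes on the graph satisfies $\partial_zw(x,0)\geq c\,w(0,\frac12)$ for $|x|\le\frac12$.
\end{itemize}

\subsection{H\"older estimates for integro-differential equations}
Given $\Lambda'\geq1$, let $\MM^+w$ and $\MM^-w$ be the supremum and the infimum of
\begin{equation}\label{eq:linop}
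\mathbf b\cdot\nabla w(x)+\int_{\R^n}\delta_yw(x)\,\mathsf K(y)\,dy
\end{equation}
over all $|\mathbf b|\le\Lambda'$ and all even kernels with $1/\Lambda'\le|y|^{n+1}\mathsf K(y)\le\Lambda'$.

\begin{proposition}[\cite{Si}, {\cite[Section 7]{CD}}]\label{prop:KS}
Let $w$ be bounded and continuous on $\R^n\times[-1,0]$. Suppose that $\partial_sw-\MM^+w\le A$ and $\partial_sw-\MM^-w\geq-A$ in $B_1\times(-1,0)$ in the viscosity sense. Then
\[
\|w\|_{C^{\bar\gamma}(B_{1/2}\times[-1/2,0])}\le C(\|w\|_{L^\infty}+A),
\]
where $\bar\gamma\in(0,1)$ and $C$ depend only on $n$ and $\Lambda'$.
\end{proposition}

Let $\LL$ be a uniformly elliptic operator with constant coefficients and no lower order terms in the half-space $\{z>0\}$, and let $\PP\varphi$ be the bounded solution with boundary values $\varphi$. If $\varphi$ is bounded, continuous, and smooth near $x$, then $\NN\varphi(x):=\partial_z\PP\varphi(x,0)$ has the form \eqref{eq:linop}, with $\Lambda'$ determined by $n$ and the ellipticity. This follows from the case of the Laplacian by a linear change of variables.

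\subsection{Viscosity solutions}
A continuous $f$ is a viscosity subsolution of \eqref{eq:main} if the following holds. Let $J\subset(0,T)$ be an open interval. Let $\varphi$ be smooth on $\R^n\times J$, with bounded derivatives and with values in a compact subset of $(0,L)$. If $\varphi\geq f$ with equality at $(x_0,t_0)$, then $\partial_t\varphi(x_0,t_0)\le H(\varphi(\cdot,t_0),x_0)$. Supersolutions are defined by reversing the inequalities. The solutions of \cite{CGS} have these properties. The next result is used only in Corollary \ref{cor:gwp} and Section \ref{sec:examples}.

\begin{theorem}[{\cite[Theorem 1.1]{CGS}} and the comparison theorem there]\label{thm:CGS}
Let $A_2=\Id$. Bounded, uniformly continuous sub- and supersolutions that stay away from the fixed boundaries and are ordered initially remain ordered. Every $f_0\in\K(\delta,L,m)$ generates a unique viscosity solution for all times, and $\operatorname{Lip}f(\cdot,t)\le m$.
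\end{theorem}

It is convenient to express the viscosity inequalities through $U_f$ itself.

\begin{definition}\label{def:pair}
Fix a time. Suppose that a $C^2$ function with gradient $q$ at $x_0$ touches $f$ from above at $x_0$. Put $X_0=(x_0,f(x_0))$ and $\ell(X)=f(x_0)+q\cdot(x-x_0)-x_{n+1}$. We call $(a,b)\in[0,\infty)^2$ an \emph{upper pair} at $x_0$ if
\begin{equation}\label{eq:pair}
u^+\le a\,\ell_++o(|X-X_0|),\qquad u^-\geq b\,\ell_--o(|X-X_0|).
\end{equation}
\emph{Lower pairs} are defined at points where $f$ is touched from below, by reversing both inequalities.
\end{definition}

\begin{lemma}\label{lem:pointwise}
Let $f$ be a Lipschitz solution. If $P$ touches $f$ from above at $(x_0,t_0)$, where $t_0\in(0,T]$, then $\partial_tP\le\mathcal G(\nabla P,a,b)$ at $(x_0,t_0)$ for every upper pair $(a,b)$. If $P$ touches from below, the reverse inequality holds for every lower pair.
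\end{lemma}

The proof is in the Appendix. Note that $|\nabla P|\le m$ at any touching point.

\section{An Intrinsic Rescaling of the Flow}\label{sec:frames}

\subsection{Frames}
A \emph{frame} is a triple $Z=(x_0,t_0,r)$ with $0<r\le\delta/4$. Its \emph{age} is $\Theta(x_0,r;0,t_0)$, and its \emph{clock} is the variable $s=\Theta(x_0,r;t_0,t)$, which is negative for $t<t_0$. By Lemma \ref{lem:static}, $\mu$ is continuous and positive, so $t\mapsto s$ is an increasing $C^1$ diffeomorphism. We set
\[
f^Z(x,s)=\frac{f(x_0+rx,t)-f(x_0,t_0)}r,\qquad u^{Z,\pm}(X,s)=\frac{u^\pm\big((x_0,f(x_0,t_0))+rX,t\big)}{\hu^\pm(x_0,r,t)} .
\]
When we work \emph{in the frame} $Z$ we drop the superscript. Then $f$ is $m$-Lipschitz in $x$, $\LL^\pm u^\pm=0$ in the two phases, and $\hu^\pm(0,1,s)=1$. Lemma \ref{lem:pointwise} holds in the frame with $\mathcal G$ replaced by the continuous function
\[
F(s,q,a,b)=\frac{\mathcal G(q,\alpha^+a,\alpha^-b)}{\mu},
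\]
where $\alpha^\pm=\hu^\pm(x_0,r,t)/r$ and $\mu=\mu(x_0,t,r)$ are computed in the original variables.

Put $\omega^+=\alpha^+/\mu$ and $\omega^-=\sigma\alpha^-/\mu$, so that $\omega^++\omega^-=1$. By \eqref{eq:G} and \eqref{eq:hyp}, we have $|F|\le C(1+a+b)$ for $|q|\le m+1$. Moreover, if $|q|,|q'|\le m+1$ and $a,a',b,b'\in[0,2]$, there are $\beta^\pm\in[\lambda\omega^\pm(s),C\omega^\pm(s)]$ such that
\begin{equation}\label{eq:structure}
\big|F(s,q,a,b)-F(s,q',a',b')-\beta^+(a-a')+\beta^-(b-b')\big|\le C|q-q'| .
\end{equation}
We have no control on the modulus of continuity of $F$ or $\omega^\pm$ in $s$, and none is used.

\begin{lemma}\label{lem:ode}
Work in a frame. Let $\Pi(x)$ be smooth, let $g(s)$ be continuous, and let $B$ be a closed ball. Suppose that for each $s$ in an interval, every maximum point $x$ of $f(\cdot,s)-\Pi$ over $B$ is interior and has an upper pair with $F(s,\nabla\Pi(x),a,b)\le g(s)$. Then $\max_B(f(\cdot,s)-\Pi)-\int^sg$ is nonincreasing on that interval. The symmetric statement holds for minima.
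\end{lemma}

\begin{proof}
Otherwise, for a small $\eta>0$, the function $\max_B(f-\Pi)-\int^sg-\eta s$ attains its maximum over some interval $[s_1,s_2]$ at a time $s_0>s_1$. Then $\Pi+\int^sg+\eta s$, plus a constant, touches $f$ from above at time $s_0$. Lemma \ref{lem:pointwise} gives $g(s_0)+\eta\le g(s_0)$.
\end{proof}

\begin{lemma}\label{lem:time}
There is a universal modulus of continuity $\varpi:[0,\infty)\to[0,\infty)$ such that $|f^Z(0,s)-f^Z(0,s')|\le\varpi(|s-s'|)$ for every frame $Z$. For each $R$, the functions $f^Z$ are uniformly equicontinuous on $\{|x|\le R\}$.
\end{lemma}

\begin{proof}
Let $K\geq2m$. The maximum of $f(\cdot,s)-K|x|^2$ over $\overline B_1$ is attained only in $\overline B_{1/2}$, and it lies between $f(0,s)$ and $f(0,s)+m^2/(4K)$. By Lemma \ref{lem:static}, $u^+\le C$ in $\CC_1^+$. At a maximum point the positive phase lies below a tangent paraboloid, so the exterior ball barrier shows that $(C_K,0)$ is an upper pair. Lemma \ref{lem:ode} gives
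\[
f(0,s)\le f(0,s')+\frac{m^2}{4K}+C_K'(s-s')\qquad\text{for }s\geq s' .
\]
The lower bound is symmetric. Now take the infimum over $K$. For other points $|x|\le R$, use the frame centered there; its clock is comparable by Lemma \ref{lem:static}(ii).
\end{proof}

\subsection{Flatness}
For $p\in\R^n$, the flatness at a single time is
\[
\Fl_p(x,t,r)=\sup_{|y|\le r}\frac{|f(x+y,t)-f(x,t)-p\cdot y|}r+\max_\pm\sup_{|y|\le r,\ 0\le z\le r}\Big|\frac{\hu^\pm(x+y,z,t)}{\hu^\pm(x,r,t)}-\frac zr\Big| .
\]
For a frame $Z=(x_0,t_0,r)$ of age at least $1$, let $E_p(Z)$ be the maximum of $\Fl_p(x_0,t,r)$ over the times $t$ with $-1\le s\le0$, and let $E(Z)=\min_pE_p(Z)$. By Lemma \ref{lem:static}(v), $E$ depends continuously on $r$. If $\Fl_p\le1$, then $|p|\le m+1$.

We say that $f$ is \emph{$N$-planar at $(x,t,r)$ with slope $p$} if
\[
r\le\delta/N\qquad\text{and}\qquad|f(x+y,t)-f(x,t)-p\cdot y|\le r/N\quad\text{for }|y|\le Nr .
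\]

\begin{lemma}\label{lem:planar}
For every $\ep>0$ there is $N$, depending only on $\ep$ and universal constants, such that $N$-planarity at $(x,t,r)$ with slope $p$ implies $\Fl_p(x,t,r)\le\ep$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $N\to\infty$, and rescale. Along a subsequence the graphs converge to a hyperplane. By Lemma \ref{lem:static}(ii) and (iii), the normalized functions $u^\pm$ converge locally uniformly to positive solutions in the two half-spaces that vanish on the hyperplane. Such solutions are linear. Hence $\hu^\pm\to z$ locally uniformly, a contradiction.
\end{proof}

\section{Flat Solutions}\label{sec:flat}

In this section we work in a frame. Given $|p|\le m+1$, $\ep>0$, and a solution $\xi$ of $\xi'(s)=F(s,p,1,1)$, we write
\begin{equation}\label{eq:v}
\phi=\frac{f-p\cdot x-\xi(s)}\ep,\qquad v^\pm(x,z,s)=\phi(x,s)\pm\frac{\hu^\pm(x,z,s)-z}\ep .
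\end{equation}
As a function of $X$, we have $\ep v^\pm=x_{n+1}-p\cdot x-\xi\pm u^\pm$. So $\LL^\pm v^\pm=0$ in the corresponding phase, and $v^\pm=\phi$ on the graph.

We call $d$ an \emph{upper slope} of $v^+$ if the first inequality in \eqref{eq:pair} holds with $a=1+\ep d$. We call it an upper slope of $v^-$ if the second holds with $b=1-\ep d$. If $\psi$ touches $\phi$ from above and $d^\pm$ are upper slopes of $v^\pm$ at the touching point, Lemma \ref{lem:pointwise} reads
\begin{equation}\label{eq:visc}
\xi'+\ep\,\partial_s\psi\le F(s,\,p+\ep\nabla\psi,\,1+\ep d^+,\,1-\ep d^-).
\end{equation}
Lower slopes are defined in the same way, and they give the reverse inequality.

\subsection{Barriers and persistence of flatness}
Let $C_0=n\Lambda/\lambda$.

\begin{lemma}\label{lem:barrier}
Fix a time, a sign, and a cylinder $\CC=B_\rho(x_0)\times(0,h)$ with $h\le1$. Let $\psi\geq\phi$ on $B_\rho(x_0)$ be a quadratic polynomial, and put $\zeta=z\pm\ep(\psi-\phi)$. Let $K\geq C_0|D^2\psi|$ and $d\in\R$ satisfy $\ep(|d|+2K|\zeta|)\le1$ in $\CC$. If
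\[
v^\pm\le\Psi:=\psi+d\zeta-K\zeta^2
\]
on the top $\{z=h\}$ and on the side $\{|x-x_0|=\rho\}$ of $\CC$, then $v^\pm\le\Psi$ in $\CC$. Moreover, $d$ is an upper slope of $v^\pm$ at every point of $B_\rho(x_0)$ where $\psi=\phi$. The symmetric statement holds for $\psi\le\phi$, with the lower barrier $\psi+d\zeta+K\zeta^2$.
\end{lemma}

\begin{proof}
As a function of $X$, $\zeta=\pm(p\cdot x+\xi+\ep\psi(x)-x_{n+1})$, so $|\nabla\zeta|\geq1$. Therefore
\[
\LL^\pm\Psi\le\big|1\pm\ep(d-2K\zeta)\big|\,|\LL^\pm\psi|-2\lambda K\le0 .
\]
On the graph, $|d\zeta-K\zeta^2|\le|\zeta|/\ep=\psi-\phi$, so $\Psi\geq\phi=v^\pm$ there. The maximum principle gives $v^\pm\le\Psi$ in $\CC$. This implies $u^+\le(1+\ep d)\zeta$ for the plus sign, and $u^-\geq(1-\ep d)\zeta$ for the minus sign. At a contact point $x_1$ we have $\zeta=\pm\ell+O(|x-x_1|^2)$, and \eqref{eq:pair} follows.
\end{proof}

\begin{lemma}\label{lem:drift}
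There is a universal $\ep_1>0$ with the following property. Suppose that $\Fl_p\le\ep\le\ep_1$, at the center and the scale of the frame, for all $s\in[s_1,s_2]$. Take $\xi(s_1)=f(0,s_1)$, and let $\kappa=\sup_{B_1}|\phi(\cdot,s_1)|\le1$. Then
\[
|v^\pm(x,z,s)|\le C\big(\kappa+|x|^2+z+s-s_1\big)\qquad\text{on }\overline B_1\times[0,1]\times[s_1,s_2].
\]
\end{lemma}

\begin{proof}
By hypothesis, $|v^\pm-\phi(0,s)|\le1$. Let
\[
\overline\phi(s)=\max_{\overline B_1}\big(\phi(\cdot,s)-8|x|^2\big),\qquad\overline\psi=\overline\phi(s)+8|x|^2 .
\]
The maximum is attained only at interior points, and $0\le\overline\psi-\phi\le10$. We apply Lemma \ref{lem:barrier} in $B_1\times(0,1)$ with $K=16C_0$ and $d=2K+2$. Here $|\zeta-z|\le10\ep$. If $\ep_1$ is small, then on the side $\overline\psi-v^\pm\geq7$ and $d\zeta-K\zeta^2\geq-1$, while on the top $\overline\psi-v^\pm\geq-1$ and $d\zeta-K\zeta^2\geq1$. Hence $v^\pm\le\overline\psi+d|\zeta|$, and $d$ is an upper slope of both $v^\pm$ at each maximum point.

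By \eqref{eq:structure} and Lemma \ref{lem:ode}, $\overline\phi(s)\le\kappa+C(s-s_1)$. In the same way, $\min_{\overline B_1}(\phi+8|x|^2)\geq-\kappa-C(s-s_1)$. Thus $|\phi|$ and $|\overline\psi|$ are at most $C(\kappa+|x|^2+s-s_1)$. Since $|\zeta|\le z+\ep(\overline\psi-\phi)$, the upper bound for $v^\pm$ follows. The lower bound is symmetric.
\end{proof}

\begin{proposition}\label{prop:persist}
For $\eta\in(0,\frac18]$ and $S\geq1$ there is $N=N(\eta,S)$, otherwise universal, with the following property. Suppose that $f$ is $N$-planar at $(x,t_1,r)$ with slope $p$. Then for $t\in[t_1,T]$,
\begin{gather}
\Fl_p(x,t,r)\le\eta\qquad\text{whenever }\Theta(x,r;t_1,t)\le S,\label{eq:persist}\\
\Theta(x,r/2;t_1,t)\geq\tfrac32\min\{\Theta(x,r;t_1,t),\,S\}.\label{eq:growth}
\end{gather}
\end{proposition}

\begin{proof}
Let $\ep=c\eta/S$ with $c$ small, and let $N_1$ be given by Lemma \ref{lem:planar} for this $\ep$. By Lemma \ref{lem:time} there is $\theta\in(0,1)$ such that, in any frame, $f$ changes by at most $1/(4N_1)$ on $B_{N_1}$ during $0\le s\le\theta$. Put $\rho=\theta/(4S)$, and take $N\geq\max\{4N_1/\rho,\,1/\ep\}$.

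We work in the frame $(x,t_1,r/\rho)$, and consider only times $t\le T$. For $0\le s\le\theta$, $f$ is $N_1$-planar at the scale of the frame, so $\Fl_p\le\ep$ there. Lemma \ref{lem:drift} applies with $\kappa\le\rho$. It gives
\[
|f(y,s)-f(0,s)-p\cdot y|+|\hu^\pm(y,z,s)-z|\le CS\ep\rho\qquad\text{for }|y|,z\le\rho,\ 0\le s\le\theta .
\]
If $c$ is small, then at these times $\Fl_p(x,t,r)\le\eta$ and $\mu(x,t,r)\geq\frac12\mu(x,t,r/\rho)$. The second inequality gives $\Theta(x,r;t_1,t)\geq s/(2\rho)$, which equals $2S$ when $s=\theta$. This proves \eqref{eq:persist}.

Finally, $\Fl_p\le\frac18$ implies $\hu^\pm(x,r/2,t)\geq\frac38\hu^\pm(x,r,t)$. Integrating in time gives \eqref{eq:growth}.
\end{proof}

\subsection{A partial Harnack inequality}

\begin{lemma}\label{lem:harnack}
There are universal $\vartheta,\ep_2\in(0,1)$ with the following property. Let
\[
\mathcal Q_\rho=\overline B_\rho(x_0)\times[0,\rho]\times[s_0-\rho,s_0]\subset\overline B_1\times[0,1]\times[-1,0],
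\]
and let $\Omega(\rho)$ be the length of the smallest interval containing the values of both $v^+$ and $v^-$ on $\mathcal Q_\rho$. If $\ep\,\Omega(\rho)\le\ep_2\rho$, then $\Omega(\vartheta\rho)\le(1-\vartheta)\Omega(\rho)$.
\end{lemma}

\begin{proof}
Translate, and dilate $X$, $s$ and $u^\pm$ by the factor $1/\rho$. This preserves \eqref{eq:structure}, \eqref{eq:visc} and Lemma \ref{lem:barrier}. After adding a constant to $\xi$ and replacing $\ep$ by $\ep\Omega(\rho)/\rho$, we may assume that $0\le v^\pm\le1$ on $\overline B_1\times[0,1]\times[-1,0]$ and that $\ep\le\ep_2$. Define the continuous function
\[
g(s)=\omega^+(s)\,v^+(0,\tfrac12,s)+\omega^-(s)\,v^-(0,\tfrac12,s)\in[0,1].
\]
Let $h=1/(72C_0)$. By the Harnack inequality, $v^\pm(x,h,s)\geq\nu^\pm(s):=c\,v^\pm(0,\frac12,s)$ for $|x|\le\frac34$.

\emph{Step 1: slopes at a contact point.} Let $\kappa\in(0,1)$ and $|\mm|\le1$. Suppose that at some time $\psi=\kappa(\mm-4|x|^2)\le\phi$ on $\overline B_1$, with equality at $x_1$. Then $|x_1|\le\frac12$, because $\phi\geq0$. Fix a sign, write $\nu=\nu^\pm$, and set
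\[
\tilde\psi=\psi-(\nu+32\kappa)|x-x_1|^2,\qquad K=72C_0(\nu+\kappa),\qquad d=\nu-(1+2/h)\kappa .
\]
On $B_{1/4}(x_1)\times(0,h)$ we have $dz+Kz^2\le2z(\nu-\kappa/h)$. On the side of this cylinder $\tilde\psi\le-\kappa-\nu/16$, and on its top $\tilde\psi\le\kappa$. In both cases
\[
\tilde\psi+dz+Kz^2\le v^\pm-\kappa .
\]
Since $|\zeta-z|\le C\ep$, Lemma \ref{lem:barrier} applies when $\ep\le c\kappa$. So $\nu^\pm-(1+2/h)\kappa$ is a lower slope of $v^\pm$ at $x_1$. By \eqref{eq:visc} and \eqref{eq:structure}, if $\kappa(\mm(s)-4|x|^2)$ has a first contact with $\phi$ on $\overline B_1$ at time $s$, then
\begin{equation}\label{eq:contact}
\kappa\,\mm'(s)\geq c_1g(s)-C_1\kappa ,
\end{equation}
with universal constants $c_1\le1\le C_1$.

\emph{Step 2: choice of the height.} Let $\theta=1/(16C_1)$ and $\kappa=c_1\theta$. This fixes $\ep_2$. Assume that $\int_{-\theta}^0g\geq\theta/2$; in the opposite case we argue from above with $1-v^\pm$. Let
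\[
\mm(s)=\frac1\theta\int_{-\theta}^sg-2C_1(s+\theta)-\frac1{16},\qquad-\theta\le s\le0 .
\]
Then $|\mm|\le1$, $\mm(-\theta)<0$, and \eqref{eq:contact} fails at every time. So there is no contact, and $\phi>\kappa(\mm-4|x|^2)$. For $s\geq-\theta/8$ we have $\mm\geq\frac3{16}$, and hence $\phi\geq\kappa/8$ on $B_{1/8}$. Since $v^\pm\geq0$, the boundary H\"older estimate gives $v^\pm\geq\kappa/16$ for $|x|,z\le c$ at those times. This proves the lemma.
\end{proof}

\subsection{Improvement of flatness}

\begin{proposition}\label{prop:improve}
There are universal $\rho_0\in(0,\frac18)$ and $\ep_3>0$ with the following property. Let $Z=(x,t,r)$ have age at least $1$, and let $E_p(Z)\le\ep\le\ep_3$. Then $Z'=(x,t,\rho_0r)$ has age at least $1$, and $E_{p'}(Z')\le\ep/2$ for some $p'$.
\end{proposition}

\begin{proof}
The number $\rho_0$ is chosen at the end. In the frame $Z$ we have $|\hu^\pm(0,\rho_0,s)-\rho_0|\le\ep$. So for small $\ep$, the last unit interval of the clock of $Z'$ lies in $\{-2\rho_0\le s\le0\}$.

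Suppose that the statement fails for frames $Z_k$, slopes $p_k\to p$, and numbers $\ep_k\to0$. Define $\phi_k$ and $v_k^\pm$ by \eqref{eq:v}, with $\xi_k(-1)=f_k(0,-1)$. Lemma \ref{lem:drift} gives $|v_k^\pm|\le C$ on $\overline B_1\times[0,1]\times[-1,0]$. The functions $F_k$ need not converge, so we will identify only the inequalities satisfied by differences of the limit.

\emph{Step 1: compactness.} Iterating Lemma \ref{lem:harnack} gives a local H\"older modulus for $v_k^\pm$ at points of $\{z=0\}$, valid down to distances $C\ep_k$. So along a subsequence $\phi_k\to\phi$ locally uniformly on $B_1\times(-1,0]$, and $\phi$ is locally H\"older continuous with universal bounds.

Let $s_k\to s\in(-1,0]$. By the same modulus and interior estimates, a further subsequence of $v_k^\pm(\cdot,\cdot,s_k)$ converges locally uniformly on $B_1\times[0,1)$. The limits $V^\pm$ may depend on the sequence $s_k$. They are universally bounded, they equal $\phi(\cdot,s)$ on $\{z=0\}$, and they solve $\LL^\pm V^\pm=0$ in the coordinates $X=(x,p\cdot x\mp z)$. Let $\PP^\pm$ and $\NN^\pm$ be the Poisson and Dirichlet-to-Neumann operators of these two half-space problems, and let $\mathbf b^\pm,\mathsf K^\pm$ be the coefficients of $\NN^\pm$ in \eqref{eq:linop}.

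Fix $0<R'<R<1$ and a cutoff $\chi\in C_c^\infty(B_1)$ that equals $1$ on $B_R$. Put $\varphi=\chi\phi$. Until Step 4, constants may depend on $R$ and $R'$. The function $\mathcal R^\pm=V^\pm-\PP^\pm\varphi(\cdot,s)$ is a bounded solution that vanishes on $B_R\times\{0\}$. Hence $\varrho^\pm=\partial_z\mathcal R^\pm(\cdot,0)$ is Lipschitz on $B_{(R+R')/2}$, with constant at most $C$.

\emph{Step 2: slopes.} Suppose that $x_k\to\bar x\in B_R$. Suppose also that quadratic polynomials $\psi_k\to\psi$ satisfy $\psi_k\geq\phi_k(\cdot,s_k)$ on a fixed neighborhood of $\bar x$, with equality at $x_k$. Then $\NN^\pm\varphi(\bar x)\in[-\infty,\infty)$ is defined by \eqref{eq:linop}, with $\nabla\psi(\bar x)$ as the gradient. We claim that
\begin{equation}\label{eq:slopeclaim}
\text{every real }d>\NN^\pm\varphi(\bar x)+\varrho^\pm(\bar x)\text{ is an upper slope of }v_k^\pm\text{ at }x_k\text{ for large }k .
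\end{equation}
By monotone convergence there are $\eta>0$ and a bounded continuous $\tilde\varphi\geq\varphi(\cdot,s)$, equal to $\psi$ near $\bar x$, with $\NN^\pm\tilde\varphi(\bar x)+\varrho^\pm(\bar x)<d-2\eta$. The function $\PP^\pm\tilde\varphi+\mathcal R^\pm$ lies above $V^\pm$ and is $C^1$ near $(\bar x,0)$. So for all small $\rho$,
\[
V^\pm\le\psi(x)+(d-2\eta)z\qquad\text{on }B_{2\rho}(\bar x)\times[0,\rho].
\]
Apply Lemma \ref{lem:barrier} in $B_\rho(x_k)\times(0,\rho)$ to the polynomial $\psi_k+|x-x_k|^2$, with $K$ fixed and $\rho\le\eta/K$. The barrier exceeds $v_k^\pm$ by at least $|x-x_k|^2+\eta z-o(1)$, which is positive on the top and the side for large $k$. This proves \eqref{eq:slopeclaim}. The symmetric claim holds for lower slopes.

\emph{Step 3: differences.} Let $|h|<(R-R')/2$ and $w(x,s)=\varphi(x+h,s)-\varphi(x,s)$. We claim that, for a universal $\Lambda'$,
\begin{equation}\label{eq:extremal}
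\partial_sw-\MM^+w\le C|h|,\qquad\partial_sw-\MM^-w\geq-C|h|\qquad\text{in }B_{R'}\times(-1,0)
\end{equation}
in the viscosity sense. We prove the first inequality; the second is symmetric.

Let $\psi$ be smooth. Suppose that $w-\psi$ has a strict maximum, equal to zero, at $(x_0,s_0)$ over a cylinder $\mathcal O=\overline B_{2\rho}(x_0)\times[s_0-\rho,s_0+\rho]\subset B_{R'}\times(-1,0)$. Let $\tilde w$ equal $\psi$ for $x\in B_\rho(x_0)$ and $w$ elsewhere. For large $j$, let $(x_k,s_k,y_k,s_k')$ maximize
\[
\phi_k(x+h,s)-\phi_k(y,s')-\psi(x,s)-j|x-y|^2-j_k|s-s'|^2\qquad\text{over }\mathcal O\times\mathcal O .
\]
For each $k$, the functions $F_k$ and $v_k^\pm$ are continuous. We choose $j_k\to\infty$ so large that their values at the times $s_k$ and $s_k'$ differ by at most $\ep_k^2$, on the range of \eqref{eq:structure} and on $\overline B_1\times[0,1]$ respectively. In particular, both sequences of times give the same limits $V^\pm$, and the same $\varrho^\pm$.

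Along a subsequence, $(x_k,s_k,y_k,s_k')\to(\bar x,\bar s,\bar y,\bar s)$. The limit maximizes
\[
\phi(x+h,s)-\phi(y,s)-\psi(x,s)-j|x-y|^2 .
\]
As $j\to\infty$ we have $(\bar x,\bar y,\bar s)\to(x_0,x_0,s_0)$, so all these points are interior. At time $\bar s$, $\varphi$ is touched from above at $\bar x+h$ and from below at $\bar y$, with gradients that differ by $\nabla\psi(\bar x,\bar s)$. Translating both points by $y$ and using maximality gives $\delta_y\varphi(\bar x+h)-\delta_y\varphi(\bar y)\le\delta_y\psi(\bar x)$ for $|y|<\rho$. Since the kernels are even, it follows that $\NN^\pm\varphi(\bar x+h)-\NN^\pm\varphi(\bar y)\le D_j^\pm$, where
\begin{align*}
D_j^\pm={}&\mathbf b^\pm\cdot\nabla\psi(\bar x)+\int_{B_\rho}\delta_y\psi(\bar x)\,\mathsf K^\pm(y)\,dy\\
&+\int_{\R^n\setminus B_\rho}\big[\varphi(\bar x+h+y)-\varphi(\bar y+y)-\varphi(\bar x+h)+\varphi(\bar y)\big]\mathsf K^\pm(y)\,dy .
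\end{align*}
By dominated convergence, $D_j^\pm\to\NN^\pm\tilde w(x_0,s_0)$ as $j\to\infty$.

By Step 2 there are real numbers $d_1^\pm$ and $d_2^\pm$, independent of $k$, with
\[
d_1^\pm-d_2^\pm\le D_j^\pm+C|\bar x+h-\bar y|+1/j ,
\]
such that for large $k$ the $d_1^\pm$ are upper slopes at $(x_k+h,s_k)$ and the $d_2^\pm$ are lower slopes at $(y_k,s_k')$. Write \eqref{eq:visc} at the first point and its reverse at the second, and subtract. The terms $2j_k(s_k-s_k')$ cancel. By \eqref{eq:structure} and the choice of $j_k$,
\[
\partial_s\psi(x_k,s_k)\le C|\nabla\psi(x_k,s_k)|+\sum_\pm\beta^\pm(d_1^\pm-d_2^\pm)+2\ep_k ,
\]
where $\beta^\pm\geq0$ and $\lambda\le\beta^++\beta^-\le C$. Let $k\to\infty$ and then $j\to\infty$, along subsequences for which $\beta^\pm$ converge. The kernel $\beta^+\mathsf K^++\beta^-\mathsf K^-$ is even and universally comparable to $|y|^{-n-1}$. Hence $\partial_s\psi\le\MM^+\tilde w+C|h|$ at $(x_0,s_0)$, which proves \eqref{eq:extremal}.

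\emph{Step 4: conclusion.} Suppose that $\phi$ is $C^\alpha$ in $x$, locally uniformly on $B_1\times(-1,0]$, with $\alpha\le1$. By \eqref{eq:extremal} and Proposition \ref{prop:KS}, the quotients $w/|h|^\alpha$ are locally $C^{\bar\gamma}$, uniformly in $h$. By \cite[Lemma 5.6]{CC} we may then replace $\alpha$ by $\min\{\alpha+\bar\gamma,1\}$, after decreasing $\alpha$ slightly if $\alpha+\bar\gamma=1$. We reach $\alpha=1$ in finitely many steps. One more application gives
\[
\|\nabla\phi\|_{C^{\bar\gamma}(B_{1/2}\times[-1/2,0])}\le C .
\]

Put $p_k'=p_k+\ep_k\nabla\phi(0,0)$. By assumption there are times $s_k\in[-2\rho_0,0]$ at which $\Fl_{p_k'}>\ep_k/2$ at scale $\rho_0$. Let $V^\pm$ be the corresponding limits, and let $d^\pm=\partial_zV^\pm(0,0)$. By the Schauder estimate, $V^\pm$ is universally $C^{1,\bar\gamma}$ on $\overline B_{1/4}\times[0,\frac14]$. So for $|x|,z\le\rho_0$,
\[
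|f_k(x,s_k)-f_k(0,s_k)-p_k'\cdot x|+\big|\hu_k^\pm(x,z,s_k)-(1\pm\ep_kd^\pm)z\big|\le\ep_k\big(C\rho_0^{1+\bar\gamma}+o(1)\big).
\]
Hence $\Fl_{p_k'}\le\ep_k(C\rho_0^{\bar\gamma}+o(1))$ at scale $\rho_0$. This is a contradiction once $C\rho_0^{\bar\gamma}\le\frac14$.
\end{proof}

\begin{corollary}\label{cor:epsreg}
There are universal $\ep_0\in(0,\frac18]$ and $\gamma\in(0,1)$ with the following property. If $E_p(Z)\le\ep\le\ep_0$, then in the frame $Z$, on $Q=B_{1/2}\times[-\frac14,0]$:
\begin{enumerate}[(i)]
\item $\|\nabla f(\cdot,s)-p\|_{C^\gamma(B_{1/2})}\le C\ep\le1$;
\item $\frac12\le\hu^\pm(x,z,s)/z\le2$ for $0<z\le\frac12$;
\item the functions $a^\pm=\partial_z\hu^\pm|_{z=0}$ are continuous, $f\in C^1(Q)$, and $\partial_sf=F(s,\nabla f,a^+,a^-)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $(y,s)\in Q$. The frame of radius $\frac12$ based at $(y,s)$ has a clock that runs at the rate $2+O(\ep)$. So its age is at least $1$, and its flatness $E_p$ is at most $C\ep$. We iterate Proposition \ref{prop:improve}. At the radii $r_j=\rho_0^j/2$ we obtain slopes $p_j$ with $\Fl_{p_j}(y,s,r_j)\le C2^{-j}\ep$, and consequently $|p_{j+1}-p_j|\le C2^{-j}\ep$. This gives (i), with $\gamma$ defined by $\rho_0^\gamma=\frac12$. It also gives
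\[
\frac{\hu^\pm(y,z,s)}z=\big(1+O(2^{-j}\ep)\big)\frac{\hu^\pm(y,r_j,s)}{r_j}\qquad\text{for }r_{j+1}\le z\le r_j .
\]
This proves (ii), and shows that $\hu^\pm/z$ converges uniformly on $Q$ as $z\to0$. So $a^\pm$ are continuous. So is $\nabla f$, by (i) and the continuity of $f$.

By the Schauder estimate, $u^\pm=a^\pm\ell_\pm+o(|X-X_0|)$. Thus $(a^+,a^-)$ is an upper pair wherever $f$ is touched from above, and a lower pair wherever it is touched from below. Apply Lemma \ref{lem:ode} with $\Pi=\pm K|x-y|^2$, and let $K\to\infty$. We find that $f(y,s)-\int^sF(\cdot,\nabla f,a^+,a^-)$ is constant in $s$, which is (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:proof}

We consider sequences of frames $Z_k=(x_k,t_k,r_k)$. They may belong to different solutions of different problems, with $n,\lambda,\Lambda,m$ fixed. We call the sequence \emph{ancient} if $r_k/\delta_k\to0$ and the ages tend to infinity. By Lemma \ref{lem:time}, a subsequence of $f_k=f^{Z_k}$ then converges locally uniformly on $\R^n\times(-\infty,0]$. We pass to such a subsequence and call the limit $f_\infty$ a \emph{blow-up}. We never use an equation for $f_\infty$.

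\subsection{A strong maximum principle for the slope}\label{sec:smp}

\begin{proposition}\label{prop:smp}
There is a universal $\theta>0$ with the following property. Let $f_\infty$ be a blow-up of an ancient sequence with $E(Z_k)\le\ep_0$. Suppose that $f_\infty(\cdot,s)$ is $M$-Lipschitz on $\R^n$ for all $s\in[-1,0]$, and that $\nabla f_\infty(0,0)=Me$ with $|e|=1$. Then $\nabla f_\infty\equiv Me$ on $\R^n\times[-\theta,0]$.
\end{proposition}

\begin{proof}
Choose $h_k\to0$ and $N_k\to\infty$ so slowly that $N_kr_k/\delta_k\to0$ and $|f_k-f_\infty|\le h_k^2/2$ on $B_{N_k+1}\times[-1,0]$. We work in the frame $Z_k$ and usually omit the index $k$. Translate the solution by $Y=(he,Mh+h^2)$:
\[
\tilde f(x,s)=f(x-he,s)+Mh+h^2,\qquad\tilde u^\pm(X,s)=u^\pm(X-Y,s),\qquad w_k=\frac{\tilde f-f}h .
\]
Then $w_k\geq0$ on $B_N\times[-1,0]$. By Corollary \ref{cor:epsreg}(i), $w_k(0,0)\to0$.

\emph{Step 1: the pressures are almost ordered.} We claim that for a universal $C_2$, at each $s\in[-1,0]$,
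\begin{equation}\label{eq:W}
W^+:=\frac{\tilde u^+-u^+}h+\frac{C_2}Nu^+\geq0,\qquad W^-:=\frac{u^--\tilde u^-}h+\frac{C_2}N\tilde u^-\geq0\qquad\text{in }\mathcal O_{N/8},
\end{equation}
where $\mathcal O_R=\{|x|<R,\ |x_{n+1}-f(x,s)|<R\}$.

Since $\tilde f\geq f$ on $B_N$, the function $S=(u^+-\tilde u^+)_+$ is subharmonic in $\mathcal O_N$ and vanishes above the graph of $f$. By Lemma \ref{lem:static}(i),
\[
S(X)\le u^+(X)-u^+(X+mh\,e_{n+1}).
\]
So the integral of $S$ over a vertical segment of $\mathcal O_N$ is at most $mh\,\hu^+(x,N)\le Ch\,\hu^+(0,N)$. The mean value inequality gives $S\le ChN^{-1}\hu^+(0,N)$ in $\mathcal O_{N/2}$. Hence $S$ is bounded in $\CC^+_{N/2}$ by this quantity times the harmonic measure of the top and the side. By the boundary Harnack principle, that harmonic measure is at most $Cu^+/\hu^+(0,N)$ in $\CC^+_{N/4}$. Thus $S\le ChN^{-1}u^+$ there, which is the first inequality. For the second, apply the same argument to $(\tilde u^--u^-)_+$ above the graph of $\tilde f$.

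\emph{Step 2: an interior gain.} Let $\theta\in(0,\frac14]$, to be fixed in Step 4, and suppose that the conclusion fails. By continuity there is a closed interval $J\subset(-\theta,0)$ of positive length such that $\nabla f_\infty(\cdot,s)\not\equiv Me$ for every $s\in J$. We claim that there is $\nu>0$ with
\begin{equation}\label{eq:gain}
W_k^\pm\big(0,f_k(0,s)\mp1,s\big)\geq\nu\qquad\text{for all }s\in J\text{ and all large }k .
\end{equation}
If not, then for one of the signs these values tend to zero along a subsequence, at times $s_k\to s\in J$. By Lemma \ref{lem:static} we may assume that $u_k^\pm(\cdot,s_k)\to u_\infty$ locally uniformly. The limit is a positive solution on one side of the graph of $f_\infty(\cdot,s)$, and it vanishes on that graph. In this phase, $W_k^\pm\to\mp(e,M)\cdot\nabla u_\infty$ locally uniformly.

This derivative is a nonnegative solution with an interior zero, so it vanishes identically. Thus $u_\infty$ is a positive constant along every segment of direction $(e,M)$ in the phase, and no such segment can reach the graph. It follows that $\partial_ef_\infty(\cdot,s)\equiv M$. Since $f_\infty(\cdot,s)$ is $M$-Lipschitz, $\nabla f_\infty(\cdot,s)\equiv Me$. This contradicts $s\in J$ and proves \eqref{eq:gain}.

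\emph{Step 3: the gain at a contact point.} Fix $\kappa\in(0,1)$, and let $k$ be so large that $1/N\le\kappa$. Let $|\mm|\le1$. Suppose that at some time $s\in[-\frac14,0]$ we have $\psi=\kappa(\mm-64|x|^2)\le w_k$ on $\overline B_{1/4}$, with equality at $x_1$. Then $|x_1|\le\frac18$. Write $\tilde a^\pm(x,s)=a^\pm(x-he,s)$. We claim that
\begin{equation}\label{eq:hopfgain}
\pm(\tilde a^\pm-a^\pm)(x_1,s)\geq h\big(c\nu\mathbf 1_J(s)-C\kappa\big).
\end{equation}

For the plus sign, let $f_*=f+h\psi\le\tilde f$, and set
\[
\CC_*=\{(x,f_*(x)-z):|x|<\tfrac14,\ 0<z<\tfrac14\},\qquad u_*(X)=u^+(x,x_{n+1}-h\psi(x)).
\]
By Corollary \ref{cor:epsreg} and the Schauder estimate, $f_*$ and $u_*$ have universally bounded $C^{1,\gamma}$ norms, and $|u_*-u^+|\le Ch\kappa$ in $\CC_*$. The vertical shear preserves volume, so $\dv(A_*\nabla u_*)=0$ with $\|A_*-\Id\|_{C^1}\le Ch\kappa$. Therefore $D=\tilde u^+-u_*$ satisfies
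\[
\Delta D=\dv\mathbf g\quad\text{in }\CC_*,\qquad\|\mathbf g\|_{C^\gamma}\le Ch\kappa .
\]
On the graph of $f_*$ we have $D\geq0$, with equality at $X_1=(x_1,f_*(x_1))$. By \eqref{eq:W}, $D\geq h(W^+-C\kappa)$ in $\CC_*$. So $D\geq-Ch\kappa$ on the side of $\CC_*$. By \eqref{eq:gain} and the Harnack inequality, $D\geq h(c\nu\mathbf 1_J-C\kappa)$ on its top.

Write $D=D_0+D_1$, where $D_0$ vanishes on $\partial\CC_*$ and $D_1$ is harmonic. The Schauder estimate gives $|\nabla D_0(X_1)|\le Ch\kappa$. Let $\mathsf h_1$ be the harmonic measure of the top, and $\mathsf h_2$ that of the top and the side together. Then
\[
D_1\geq h\big(c\nu\mathbf 1_J\,\mathsf h_1-C\kappa\,\mathsf h_2\big)\quad\text{in }\CC_* ,
\]
and both sides vanish at $X_1$. By the Hopf lemma and the Schauder estimate, $\partial_z\mathsf h_1(X_1)\geq c$ and $\partial_z\mathsf h_2(X_1)\le C$. Since $\partial_zD(X_1)=(\tilde a^+-a^+)(x_1,s)$, this proves \eqref{eq:hopfgain} for the plus sign.

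For the minus sign, use the cylinder above $f_*=\tilde f-h\psi\geq f$, together with $u_*(X)=\tilde u^-(x,x_{n+1}+h\psi(x))$ and $D=u^--u_*$. The argument is the same, with $\LL^-$ and $W^-$ in place of $\Delta$ and $W^+$.

\emph{Step 4: conclusion.} By Corollary \ref{cor:epsreg}(iii), $f$ and $\tilde f$ are classical solutions of the same equation on $\overline B_{1/4}\times[-\frac14,0]$. At a contact point, $|\nabla\tilde f-\nabla f|=h|\nabla\psi|\le Ch\kappa$. So by \eqref{eq:structure} and \eqref{eq:hopfgain}, a first contact of $\kappa(\mm(s)-64|x|^2)$ with $w_k$ requires
\begin{equation}\label{eq:contact2}
\kappa\,\mm'(s)\geq\partial_sw_k\geq c_3\nu\mathbf 1_J(s)-C_3\kappa ,
\end{equation}
with universal constants $c_3>0$ and $C_3\geq1$.

Set $\theta=1/(8C_3)$. Take a continuous $g\geq0$ supported in $J$ with $\int g=1$, and choose $\kappa$ so that $\kappa\max g\le c_3\nu$. The function
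\[
\mm(s)=\int_{-\theta}^sg-2C_3(s+\theta)-\frac14
\]
satisfies $|\mm|\le1$ on $[-\theta,0]$, $\mm(-\theta)<0$, and $\mm(0)=\frac12$. It violates \eqref{eq:contact2} at every time. Hence $w_k(0,0)\geq\kappa/2$ for all large $k$. This contradicts $w_k(0,0)\to0$.
\end{proof}

\subsection{Flat frames inside a blow-up}
Let $Z_k$ be an ancient sequence with blow-up $f_\infty$. For $y\in\R^n$, $s\le0$ and $\rho>0$, let $Z_k[y,s,\rho]$ be the frame with center $x_k+r_ky$ and radius $\rho r_k$, based at the time when the clock of $Z_k$ reads $s$.

Suppose that $\rho_k$ stays in a compact subset of $(0,\infty)$. By Lemma \ref{lem:static}(ii), the clocks of $Z_k$ and $Z_k[y,s,\rho_k]$ run at comparable rates, uniformly in $k$. So the latter sequence is also ancient. Its blow-ups have the form
\begin{equation}\label{eq:subblow}
(x,s')\mapsto\rho^{-1}\big(f_\infty(y+\rho x,\varsigma(s'))-f_\infty(y,s)\big),
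\end{equation}
where $\varsigma$ is increasing and bi-Lipschitz, with $\varsigma(0)=s$.

\begin{lemma}\label{lem:subframes}
\begin{enumerate}[(i)]
\item If $f_\infty(\cdot,s)$ is affine for some $s\le-1$, then $E(Z_k)\to0$.
\item For $\eta\in(0,\frac18]$ and $R,R_1>0$ there are $\eta'=\eta'(\eta)>0$ and $\tau=\tau(\eta,R,R_1)>0$ with the following property. Suppose that $|y|\le R_1$, that $s_2-\tau\le s_1<s_2\le0$, and that
\begin{equation}\label{eq:flatpoint}
|f_\infty(y+x,s_1)-f_\infty(y,s_1)-q\cdot x|\le\eta'|x|\qquad\text{for }|x|\le R .
\end{equation}
Then there are $\rho_k$ in a compact subset of $(0,\infty)$ with $E_q(Z_k[y,s_2,\rho_k])\le\eta$ for large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \eqref{eq:persist} with $S=|s|$ and $\eta$ arbitrarily small.

For (ii), let $N=N(\eta,1)$ be given by Proposition \ref{prop:persist}, and let $\eta'=1/(2N^2)$. Let $\Theta_k(\rho)$ be the time between $s_1$ and $s_2$, measured by the clock of $Z_k[y,s_2,\rho]$. By Lemma \ref{lem:static}(ii), $\Theta_k(R/N)$ is comparable to $s_2-s_1$, with constants depending on $\eta,R,R_1$. So it is bounded below uniformly in $k$, and it is at most $1$ if $\tau$ is small.

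Fix $\rho_->0$. For large $k$, \eqref{eq:flatpoint} shows that $f_k$ is $N$-planar at $(y,s_1,\rho)$ with slope $q$ for every $\rho\in[\rho_-,R/N]$. By \eqref{eq:growth}, $\Theta_k$ reaches $1$ after a number of halvings of $R/N$ that is bounded independently of $k$. So if $\rho_-$ is small enough, there is by continuity a radius $\rho_k\in[\rho_-,R/N]$ with $\Theta_k(\rho_k)=1$. Now \eqref{eq:persist} gives the conclusion.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:criterion}}

\begin{proposition}\label{prop:liouville}
There is no ancient sequence with $E(Z_k)\geq\ep_0$ for all $k$.
\end{proposition}

\begin{proof}
Suppose there is one. Call an ancient sequence \emph{critical} if $E(Z_k)=\ep_0$ for all $k$. For such a sequence, $\nabla f^{Z_k}(0,0)$ exists by Corollary \ref{cor:epsreg}. Define
\[
M=\sup\Big\{\limsup_{k\to\infty}|\nabla f^{Z_k}(0,0)|\ :\ (Z_k)\text{ is a critical ancient sequence}\Big\}\le m .
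\]

\emph{Step 1.} Let $f_\infty$ be a blow-up of any ancient sequence with $E(Z_k)\geq\ep_0$. We show that critical sequences exist, and that $f_\infty(\cdot,s)$ is $M$-Lipschitz for all $s\le0$.

Let $s_1<0$, and let $y$ be a point where $f_\infty(\cdot,s_1)$ is differentiable, with gradient $q$. Let $0<\eta<\ep_0$. Then \eqref{eq:flatpoint} holds for some $R$. So Lemma \ref{lem:subframes}(ii) provides $s_2\in(s_1,0)$ and radii $\rho_k$ with $E_q(Z_k[y,s_2,\rho_k])\le\eta$. By Corollary \ref{cor:epsreg}(i),
\begin{equation}\label{eq:closegrad}
|\nabla f_k(y,s_2)-q|\le C\eta .
\end{equation}

We claim that there is $\bar\rho>\sup_k\rho_k$ such that $E(Z_k[y,s_2,\bar\rho])\geq\ep_0$ for infinitely many $k$. Otherwise, for each large $\bar\rho$, Corollary \ref{cor:epsreg} applies to $Z_k[y,s_2,\bar\rho]$ for all large $k$. By part (ii) of the corollary with $z=1/\bar\rho$, the interval $[-\frac14,0]$ of that frame has length at least $c_y\bar\rho$ on the clock of $Z_k$, where $c_y>0$ does not depend on $\bar\rho$. Part (i) then gives
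\[
[\nabla f_\infty(\cdot,s)]_{C^\gamma(B_{\bar\rho/2}(y))}\le\bar\rho^{\,-\gamma}\qquad\text{for }s_2-c_y\bar\rho\le s\le s_2 .
\]
Letting $\bar\rho\to\infty$, we find that $f_\infty(\cdot,s)$ is affine for every $s\le s_2$. By Lemma \ref{lem:subframes}(i), this contradicts $E(Z_k)\geq\ep_0$. The claim follows.

Since $E$ is continuous in the radius, along a subsequence there are $\rho_k'\in[\rho_k,\bar\rho]$ with $E(Z_k[y,s_2,\rho_k'])=\ep_0$. These frames form a critical ancient sequence, and the gradient at their base point is $\nabla f_k(y,s_2)$. By \eqref{eq:closegrad}, $|q|\le M+C\eta$. Since $\eta$ is arbitrary, $|q|\le M$. Rademacher's theorem gives the Lipschitz bound for $s<0$, and continuity gives it for $s=0$.

\emph{Step 2.} By a diagonal argument there is a critical ancient sequence with $\nabla f^{Z_k}(0,0)\to Me$, where $|e|=1$. Let $f_\infty$ be a blow-up of it. By Corollary \ref{cor:epsreg}(i), $\nabla f_\infty(0,0)=Me$. By Step 1, $f_\infty$ is $M$-Lipschitz in $x$. So Proposition \ref{prop:smp} shows that
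\[
s_*=\inf\{s\le0\ :\ \nabla f_\infty\equiv Me\text{ on }\R^n\times[s,0]\}\le-\theta .
\]
By Lemma \ref{lem:subframes}(i), $s_*$ is finite. By continuity, $\nabla f_\infty(\cdot,s_*)\equiv Me$.

To continue past $s_*$ we need a regular point at that time, and here we use again that the slope is maximal. As $s_1\uparrow s_*$,
\[
\int_{B_2}|\nabla f_\infty(x,s_1)-Me|^2\,dx\le2M\int_{B_2}\big(M-\partial_ef_\infty(x,s_1)\big)\,dx\longrightarrow0 ,
\]
because the last integral depends only on the values of $f_\infty$ on $\partial B_2$. The gradients are bounded, so the same convergence holds with the exponent $n+1$. By the Hardy--Littlewood maximal inequality there are points $y=y(s_1)\in B_1$ with
\[
\sup_{0<\rho\le1}\frac1{|B_\rho|}\int_{B_\rho(y)}|\nabla f_\infty(x,s_1)-Me|^{n+1}\,dx\longrightarrow0 .
\]
By Morrey's inequality, \eqref{eq:flatpoint} holds with $q=Me$, $R=1$ and $\eta'=\eta'(\ep_0)$ once $s_1$ is close to $s_*$.

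Lemma \ref{lem:subframes}(ii), with $R_1=1$ and $s_2=s_*$, now gives an ancient sequence with $E(Z_k[y,s_*,\rho_k])\le\ep_0$. By \eqref{eq:subblow}, its blow-ups are $M$-Lipschitz and have gradient $Me$ at the origin. Proposition \ref{prop:smp} shows that $\nabla f_\infty\equiv Me$ on an interval of times to the left of $s_*$. This contradicts the definition of $s_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Proposition \ref{prop:liouville} there are universal $c_0$ and $\Theta_0$ such that $E(Z)<\ep_0$ for every frame of radius at most $c_0\delta$ and age at least $\Theta_0$. Age increases with time, so this applies to $(x_0,t,r)$ for all $t\in[t_0,T]$. Corollary \ref{cor:epsreg}, written in the original variables, is the conclusion of the theorem.
\end{proof}

\section{Proofs of Theorems \ref{thm:global} and \ref{thm:singular}}

In this section $N=N(\frac18,\Theta_0)$ is the constant of Proposition \ref{prop:persist}, and $\ep_*=N^{-2}$. The constants $c$ and $C$ may depend on the quantities listed in Theorem \ref{thm:global}.

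\begin{proof}[Proof of Theorem \ref{thm:global}]
We first show that for every $x$ and every $t\in(0,T]$ there is a radius $r$ with
\begin{equation}\label{eq:radius}
c\min\{t,1\}^{N_0}\le r\le c_0\delta,\qquad\Theta(x,r;0,t)\geq\Theta_0 .
\end{equation}

In case (a), $f$ is $N$-planar at $(x,0,r)$, with some slope, for all $r\le r_0:=\min\{R_0/N,\delta/N,c_0\delta\}$. By Lemma \ref{lem:static}(iv), $\Theta(x,r_0;0,t)\geq ct$. Iterating \eqref{eq:growth} gives
\[
\Theta(x,2^{-j}r_0;0,t)\geq\min\{(3/2)^jct,\ \Theta_0\}.
\]
Since $\frac32>\sqrt2$, this proves \eqref{eq:radius} with $N_0=2$.

In case (b), fix $m'\in(m,1/\sqrt n)$. The cone $\{y_{n+1}<-m'|y|\}$ strictly contains the cone $\{y_{n+1}<-|y|/\sqrt n\}$, which is a nodal domain of the harmonic polynomial $ny_{n+1}^2-|y|^2$. So the positive homogeneous harmonic function that vanishes on the boundary of the larger cone has degree $\alpha<2$. Place the vertex at $(x,f(x,t))$, and compare this function with $u^+$ within distance $\delta/4$ of the vertex. By Lemma \ref{lem:static}(i) and (iv) we get $\hu^+(x,r,t)\geq cr^\alpha$. Thus $\Theta(x,r;0,t)\geq ct\,r^{\alpha-2}$, and \eqref{eq:radius} holds with $N_0=1/(2-\alpha)$.

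In case (c), $\Theta(x,r;0,t)\geq\mu_0t/r$, and \eqref{eq:radius} holds with $N_0=1$.

By Theorem \ref{thm:criterion}, $f$ is a classical solution for $t>0$. The first estimate in \eqref{eq:globalest} follows from that theorem for points at distance less than $r/2$, and from $|\nabla f|\le m$ for points farther apart.

For $t\geq\tau$, the Schauder estimate bounds $\partial_tf=H(f)$ in $C^\gamma(\R^n)$. In particular $f$ is Lipschitz in $t$, and interpolation gives
\[
\|f(\cdot,t)-f(\cdot,t')\|_{C^{1,\gamma/2}(\R^n)}\le C_\tau|t-t'|^{\gamma/(2+2\gamma)}\qquad\text{for }t,t'\geq\tau .
\]
On subsets of $\K(\delta,L,m)$ that are bounded in $C^{1,\gamma/2}$, the map $H$ is Lipschitz from $C^{1,\gamma/2}$ to $L^\infty$ (compare \cite[Section 6]{AS}). Indeed, the maximum principle gives $\|U_f-U_g\|_{L^\infty}\le C\|f-g\|_{L^\infty}$. One then flattens each phase by a map that is affine in $x_{n+1}$, and applies the Schauder estimate to the difference of the flattened solutions. So $\nabla f$ and $\partial_tf$ are H\"older continuous in $t$, with exponent $\gamma/(2+2\gamma)\geq\gamma/4$.
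\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gwp}]
By Theorem \ref{thm:CGS}, the solution exists and is $m$-Lipschitz in $x$. For a constant $l$ we have $H(l)=G(1/l,1/(L-l))$. If $\sigma=1$ and $\delta'$ is small, the constants $\delta'$ and $L-\delta'$ are therefore a subsolution and a supersolution. So $f(\cdot,t)\in\K(\delta',L,m)$ for all $t\geq0$. If $\sigma=0$, comparison gives $\delta\le f\le\sup f_0+\Lambda t/\delta$, and we enlarge $L$ depending on $T$. In both cases Theorem \ref{thm:global}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Let $x\in\Sigma_t$ and $0\le t'<t$. By Theorem \ref{thm:criterion}, $\Theta(x,r;0,t)<\Theta_0$ for all $r\le c_0\delta$. Lemma \ref{lem:time} gives $|f(x,t')-f(x,t)|\le r\,\varpi(\Theta_0)$, and we let $r\to0$.

If $f(\cdot,t')$ were differentiable at $x$, then $f$ would be $N$-planar at $(x,t',r)$ for all small $r$. By \eqref{eq:growth}, we would have $\Theta(x,r;t',t)\geq\Theta_0$ for some $r\le c_0\delta$, a contradiction. So $\Sigma_t\subset\Sigma_{t'}$ for $0<t'<t$, and $\Sigma_t$ has measure zero by Rademacher's theorem. Finally, Lemma \ref{lem:static}(iv) gives $\Theta(x,c_0\delta;0,t)\geq ct$, so $\Sigma_t$ is empty for $t\geq\Theta_0/c$.
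\end{proof}

\section{Commentary}

\subsection{Where the integro-differential theory is used}
In \cite{AS}, Proposition \ref{prop:KS} is applied to difference quotients of $f$ itself. The ellipticity of their equation is governed by $I^++\sigma I^-$, and the Dini hypothesis keeps this quantity between two positive constants. On a Lipschitz graph, and even on a $C^1$ graph, it can vanish or be infinite. Here Proposition \ref{prop:KS} is applied only to limits of flat solutions, after the clock \eqref{eq:clock} has normalized the ellipticity. The passage from Lipschitz to flat uses the Hopf lemma only near points that are already known to be regular.

\subsection{Two counterexamples}\label{sec:examples}
In both examples $A_2=\Id$, and we use the comparison principle of Theorem \ref{thm:CGS}.

\emph{Corners can persist with two phases.} This example is in the spirit of the known ones for the Stefan problem; see \cite{CS}. Let $G=a-b$ and $n=2$; for larger $n$, add variables on which nothing depends. In polar coordinates, let $f_0=\frac L2+M|x|\cos(k\theta)$ near the origin, with $k$ even and $M>1$. Away from the origin let $f_0$ be smooth, constant at infinity, and with values in $(\frac L4,\frac{3L}4)$. Let $\varrho\le L/8$ equal $|x|$ near the origin, and be smooth and positive elsewhere and constant at infinity.

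For $|\tau|\le1$, the two phases of $f_0+\tau\varrho$ are cones near $X_0=(0,\frac L2)$. As $M,k\to\infty$, their indicator functions on the unit sphere converge weakly to $\frac12$, uniformly in $\tau$. By Rellich's theorem, their first Dirichlet eigenvalues tend to infinity. So for suitable $M$ and $k$ we have $|U_{f_0+\tau\varrho}|\le C|X-X_0|^2$. The rescaled Schauder estimate then gives $|H(f_0+\tau\varrho,x)|\le C_*\varrho(x)$ for $x\neq0$. No smooth function touches these graphs at the origin. Hence $f_0\pm C_*t\varrho$ are a supersolution and a subsolution for $t\le1/C_*$. For those times $|f(\cdot,t)-f_0|\le\varrho$, so $f(\cdot,t)$ is not differentiable at $0$. Thus Theorem \ref{thm:global} fails for general Lipschitz data.

\emph{Smooth graphs can become singular if $G(0,0)\neq0$.} Let $\sigma=0$ and $G(a)=a-\kappa$. Let $\psi:\R\to[1,2]$ be smooth and nonincreasing, with $\psi=2$ on $(-\infty,\frac18]$ and $\psi=1$ on $[\frac14,\infty)$. Take $f_0(x)=\psi(|x_1|)$, and choose $\kappa\geq2\sup I^+(\psi(x_1))$. Then the two functions $\psi(\pm x_1+\kappa t/2)$ are supersolutions that lie above $f_0$ at $t=0$. Hence $f\le1$ at the time $T=1/(2\kappa)$.

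Suppose that the conclusion of Theorem \ref{thm:global} held on $[0,T]$. Then $\partial_tf\geq-\kappa\sqrt{1+|\nabla f|^2}$, and the first derivatives of $f$ are uniformly continuous for $t\geq\tau>0$. So $\sup f(\cdot,t)$ decreases at a rate of at most $\kappa$. This gives $\sup f(\cdot,T)\geq\frac32$, a contradiction.

\subsection{Open questions}
\begin{itemize}
\item Is the condition $G(0,0)=0$ needed in Theorem \ref{thm:global}(a) when $\sigma=1$? The second example has only one phase.
\item We have not treated higher regularity for smooth $G$. Also, the constants $\gamma$, $\Theta_0$ and $\ep_*$ come from compactness arguments and are not explicit.
\item How large can the Hausdorff dimension of $\Sigma_t$ be?
\item Does an analogue of Theorem \ref{thm:criterion} hold for the two-phase Stefan problem? The time-dependent normalization of $u^\pm$ in Section \ref{sec:frames} uses that the bulk equations are elliptic.
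\end{itemize}

\appendix
\section{Proof of Lemma \ref{lem:pointwise}}

We treat touching from above; the other case is symmetric. Write $f^0=f(\cdot,t_0)$ and $q=\nabla P(x_0,t_0)$, and let $\tau<\partial_tP(x_0,t_0)$. Since $f^0$ is Lipschitz, for large $K$ the paraboloid
\[
P_0(x)=f^0(x_0)+q\cdot(x-x_0)+K|x-x_0|^2
\]
satisfies $P_0>f^0$ on $\R^n\setminus\{x_0\}$. Moreover, $P_0(x)+\tau(t-t_0)>f(x,t)$ for all $(x,t)\neq(x_0,t_0)$ near $(x_0,t_0)$ with $t\le t_0$.

Consider the function $\min\{P_0,\ f^0+(1+|x-x_0|)/k,\ L-\delta/2\}$. It is smooth outside a compact set that does not contain $x_0$. Smoothing it from below near that set, we obtain smooth functions $g_k\in\K(\delta/2,L,m')$, with $m'$ independent of $k$, such that:
\begin{itemize}
\item $g_k=P_0$ near $x_0$, and $g_k=L-\delta/2$ outside a compact set;
\item $f^0<g_k\le P_0$ on $\R^n\setminus\{x_0\}$;
\item $g_k\to f^0$ locally uniformly.
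\end{itemize}
Fix $k$. For a small $\rho_k>0$, we have $g_k+\tau(t-t_0)\geq f$ on $\R^n\times[t_0-\rho_k,t_0]$. Equality holds only at $(x_0,t_0)$, and there is a positive gap at spatial infinity. So as $\eta\downarrow0$, the function $f-g_k-\tau(t-t_0)-\eta/(t_0-t)$ has interior maximum points that tend to $(x_0,t_0)$, with maximum values that tend to zero. The definition of a subsolution and the continuity of $H$ on smooth functions give
\[
\tau\le H(g_k,x_0)=\mathcal G(q,a_k,b_k).
\]
Here $a_k$ and $b_k$ are the derivatives $\partial_z$ at $X_0$ of the pressures $u_k^+$ and $u_k^-$ associated with $g_k$. By the monotonicity of $\mathcal G$, it remains to show that $\limsup a_k\le a$ and $\liminf b_k\geq b$.

Let $\zeta=P_0(x)-x_{n+1}=\ell+K|x-x_0|^2$, and let $\Omega_\rho^\pm=\{\pm\zeta>0,\ |X-X_0|<\rho\}$. Consider
\[
w_k^+=u_k^+-a\zeta\quad\text{in }\Omega_\rho^+,\qquad w_k^-=-b\zeta-u_k^-\quad\text{in }\Omega_\rho^- .
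\]
Since $g_k\le P_0$, we have $w_k^\pm\le0$ on $\{\zeta=0\}$ and $\LL^\pm w_k^\pm\geq-C$ in $\Omega^\pm_\rho$, where $C$ depends on $K,a,b$ but not on $k$ or $\rho$. Let $\eta>0$. By \eqref{eq:pair} and Lemma \ref{lem:static}(v), $w_k^\pm\le\eta\rho$ in $\Omega_\rho^\pm$ if $\rho$ is small and then $k$ is large. The boundary gradient barrier at the smooth surface $\{\zeta=0\}$ gives
\[
w_k^\pm\le C(\eta+\rho)|X-X_0|\qquad\text{in }\Omega^\pm_\rho .
\]
Hence $a_k\le a+C(\eta+\rho)$ and $b_k\geq b-C(\eta+\rho)$ for large $k$. Since $\eta$ and $\rho$ are arbitrarily small, the lemma follows. \qed

\end{document}
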